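\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}

\title[Universality of the stable transition]{Universality of the stable
transition for dynamics in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable laws, intermittency, parabolic Anderson model, directed
polymers, triangular transport, Tauberian theorems}

\begin{document}

\begin{abstract}
Sums of an intermittent observable over large boxes are expected to pass from
quenched to annealed behavior through the stable laws, whatever the underlying
model. We prove this for finitely dependent fields whose logarithm is an
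increasing convex function of independent variables with a regular law, or a
semiconvex function of Gaussian variables. The class contains reaction-diffusion
systems with arbitrary (non-reversible, interacting) dynamics and correlated
potentials, directed polymers, oriented percolation with random parameters and
spin glasses. For every non-degenerate associated field of the class, and for most
box sizes, the sum is close to a stable law or is carried by one small cube. This
holds uniformly in the model. If the moment Lyapunov exponent $\varphi$ exists on
a scale $J(t)$, then boxes with
$d\log L\sim(\alpha\varphi'(\alpha)-\varphi(\alpha))J(t)$ give an $\alpha$-stable
limit. No spectral information is used. The main tool is a dimension-free
inequality for quantiles, which turns logarithmic tail asymptotics into exact tail
ratios.
\end{abstract}

\maketitle

\section{Introduction}

A population size, a survival probability or a partition function in a random
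medium can be observed in two ways. One may freeze the medium, which gives the
quenched asymptotics, or average over it, which gives the annealed ones. In an
intermittent system the two disagree, because the average is carried by
environments that are almost never seen.

Ben Arous, Molchanov and Ram\'\i rez \cite{bmr05,bmr07} proposed to connect the two
regimes by summing the observable over all starting points in a box whose side $L$
grows with time. For branching and annihilating random walks they found the sizes
of $L$ at which the law of large numbers and the central limit theorem set in. They
also made two predictions in \cite{bmr07}. The first is that below the Gaussian
threshold the fluctuations are $\alpha$-stable, with $\alpha$ running from $2$ down
to $0$ as the box shrinks. The second is that this mechanism is universal, and is
not tied to reaction-diffusion. Here we prove both predictions for a class of
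systems defined by a convexity property.

The stable transition is well understood when the summands are independent and
explicit, as for random exponentials \cite{bbm} and the Random Energy Model
\cite{bkl}. Much less is known in the presence of diffusion. For the parabolic
Anderson model, G\"artner and Schnitzler \cite{gs} stated a stable limit theorem for
double exponential and heavier tails (see \cite{bmr19,kky} for a difficulty with
its normalization), and expected the same for bounded potentials. Complete results,
with explicit normalizations, were obtained for Weibull potentials in \cite{bmr19},
and for the one-dimensional white noise potential by Kim, Kim and Yi \cite{kky}. For
a time-dependent potential, Cranston and Molchanov \cite{cm} proved the law of large
numbers and the central limit theorem. The obstacle is stressed in \cite{kky}. A
stable limit requires the tail of one summand up to a factor $1+o(1)$, while moments
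give it only on the logarithmic scale. So far this gap has been closed by a spectral
analysis specific to each model. We show that convexity alone closes it.

Let us describe the setting. The environment is a countable i.i.d.\ family $(y_i)$
of law $\mu$, and $\langle\cdot\rangle$ denotes expectation. Fix $K>0$. We call a
real function $F(y_1,\dots,y_n)$ {\it $K$-admissible} in either of the following
cases.

\begin{itemize}
\item[(I)] The $y_i$ are standard exponential, and
$F=\Psi(-y_1^{-K},\dots,-y_n^{-K})$, where $\Psi$ is convex on $(-\infty,0)^n$ and
non-decreasing in each variable.
\item[(II)] The $y_i$ are standard Gaussian, and $F(y)+K|y|^2/2$ is convex.
\end{itemize}

\noindent No constant below depends on $n$. We consider positive random fields
$\{m(x):x\in\Z^d\}$ of the following kind.

\medskip
\noindent{\bf Assumption (A)}. {\it The field is stationary, and each $\log m(x)$
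is a $K$-admissible function of the environment. For some integer $r\ge1$, the
restrictions of the field to two sets at sup-distance greater than $r$ are
independent.}
\medskip

\noindent The main example is a Feynman-Kac functional
\begin{equation}\label{fk}
m(x)=\int\exp\Big\{\sum_z v(z)\ell(z)\Big\}\,\pi_x(d\ell),
\end{equation}
where $v$ is the random potential and $\pi_x$ is the law of the occupation times of
any process started near $x$. Our object of study is
$$
S_L:=\sum_{x\in\Lambda_L}m(x),\qquad \Lambda_L:=\{1,\dots,L\}^d .
$$

Theorem \ref{te1} says that, for most values of $\log L$, either $S_L$ is close to a
stable or Gaussian law, or it is carried by one small cube. It makes no assumption
on moments. To identify the index for a given $L$, we let the field depend on time
and assume that its Lyapunov exponents exist.

\medskip
\noindent{\bf Assumption (L)}. {\it The fields $m(\cdot,t)$ satisfy {\bf (A)} with
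a fixed $K$ and a range $r(t)$. There are $\beta_0\in(0,\infty]$ and functions
$J(t)\to\infty$, $c(t)$ and $\tau(t)\ge1$ such that $\log r(t)=o(J(t))$ and the
limit
$$
\varphi(\beta):=\lim_{t\to\infty}\frac1{J(t)}
\log\Big\langle\big(e^{-c(t)}m(0,t)\big)^{\beta/\tau(t)}\Big\rangle
$$
exists and is finite for $0<\beta<\beta_0$.}
\medskip

\noindent The usual choice is $\tau=1$. The choice $\tau\to\infty$ describes
smaller boxes, on the quenched side. The function $\varphi$ is convex, hence
differentiable outside a countable set, and we define the {\it transition
exponents}
$$
\gamma(\alpha):=\alpha\varphi'(\alpha)-\varphi(\alpha).
$$
The conclusions of theorem \ref{te2} are summarized in table 1, where $b=b(t)$ is a
deterministic normalization.

\begin{center}\medskip
\begin{tabular}{|l|l|l|}\hline
Regime & $\lim d\log L/J$ & Limit law\\ \hline
Quenched, $\tau\to\infty$ & $\gamma(\alpha)$ & $\alpha\tau^{-1}\log(S_L/b)$ is Gumbel\\
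Non-annealed & $\gamma(\alpha)$, $0<\alpha<1$ & $S_L/b$ is $\alpha$-stable\\
Annealed, non-Gaussian & $\gamma(\alpha)$, $1<\alpha<2$ &
$(S_L-\langle S_L\rangle)/b$ is $\alpha$-stable\\
Gaussian & $>\gamma(2)$ & $(S_L-\langle S_L\rangle)/\sqrt{\Var S_L}$ is normal\\ \hline
\end{tabular}

\smallskip{\small{\bf Table 1}: The transition under assumption {\bf (L)}}\medskip
\end{center}

The main ingredient is theorem \ref{te3}. It compares the increments of the quantile
function of an admissible $F$ over steps of order $1$ with its increments over
steps of order $k$, at probability level $e^{-k}$. For convex functions of Gaussian
variables such a comparison follows from Ehrhard's inequality \cite{ehr}, which
makes the quantile a convex function of the Gaussian quantile. That structure is
already lost for semiconvex functions, by an example of van Handel
\cite[Section 4]{gmrs}. We use instead the transport which conditions the
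environment on a rare event, and prolong or shorten it slightly. In case (II), the
idea of rescaling the F\"ollmer drift is due to Eldan and Lee \cite{el} and Lehec
\cite{lehec}, who used it to prove anti-concentration. In case (I) we use the
Knothe map, as in Talagrand's work on transportation cost \cite{tal}. In both cases
we stop the perturbation so that its first-order cost is deterministic, and this is
what produces exact ratios.

Two limitations should be stated. The normalization $b$ is a quantile, which we
compute only on the logarithmic scale. Also, discrete disorder, and in particular
hard obstacles, is not covered. Some restriction of this kind is unavoidable in a
model-free statement, since lattice disorder can produce limits which are not stable
\cite{kab,bmr05}.

Section 2 contains the statements and the applications. The tail estimates are
proved in section 3. In section 4 they are combined with a partition analysis to
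prove theorems \ref{te1} and \ref{te2}.

\section{Notation and results}

\subsection{Definitions}
The admissible functions of a given type are stable under adding constants and
dividing by constants $\tau\ge1$. By H\"older's inequality, they are also stable
under $(F_\theta)\mapsto\log\int e^{F_\theta}\pi(d\theta)$ whenever the result is
finite. In particular, writing $m(U):=\sum_{x\in U}m(x)$, the function $\log m(U)$
is $K$-admissible for every finite non-empty $U$.

The {\it quantile function} of a random variable $F$ is
$$
q(u):=\inf\{z:\mu[F>z]\le e^{-u}\},\qquad u>0 .
$$
It is non-decreasing, and $q(u)\le z$ if and only if $\mu[F>z]\le e^{-u}$.
Moreover $\mu[F\ge q(u)]\ge e^{-u}$.

For $0<\alpha<2$, let $\cS_\alpha$ be the totally asymmetric stable variable with
L\'evy measure $\alpha z^{-\alpha-1}dz$ on $(0,\infty)$. We normalize it so that
$\log Ee^{-\theta\cS_\alpha}$ equals $-\Gamma(1-\alpha)\theta^\alpha$ if
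$\alpha\ne1$, and $\theta\log\theta$ if $\alpha=1$. Let $\cS_2$ be standard normal.
The symbol $\Rightarrow$ denotes convergence in law.

A field is {\it associated} if bounded non-decreasing functions of it have
non-negative covariances. By Harris' inequality this holds when each $m(x)$ is
non-decreasing in the environment, hence always in case (I). It also holds for
independent samples, which correspond to $d=r=1$.

\subsection{The transition results}

\begin{theorem}\label{te1}
For every $d$, $K$ and $\eta>0$ there is a $k_0$ with the following property.
Consider any associated field satisfying {\bf (A)}, put $X:=S_r$, and let $k\ge k_0$
be such that
\begin{equation}\label{nondeg}
\mu[X>2\operatorname{med}X]>e^{-k},
\end{equation}
where $\operatorname{med}X$ is a median. Then for all $u\in[k,2k]$ outside a set of
Lebesgue measure at most $\eta k$, the box of side $L=r\lfloor e^{u/d}\rfloor$
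satisfies one of the following.
\begin{itemize}
\item[(i)] {\bf Stable fluctuations}. For some $\alpha\in(0,2]$, $A\in\R$ and $b>0$,
$$
\sup_z\big|\mu[(S_L-A)/b\le z]-P[\cS_\alpha\le z]\big|\le\eta .
$$
\item[(ii)] {\bf Quenched behavior}. With probability at least $1-\eta$, some cube
$U\subset\Lambda_L$ of side $r\lceil k\rceil$ has $m(U)\ge(1-\eta)S_L$.
\end{itemize}
\end{theorem}

\noindent Condition (\ref{nondeg}) only asks that the field not be essentially
constant at the probability level considered. Alternative (ii) plays the role of
$\alpha=0$. Exceptional values of $u$ do occur. For independent copies of
$e^{\sqrt k y_1}+e^{2\sqrt k y_2+c}$, with Gaussian $y_1,y_2$, one can tune $c$ so
that the limit at $u=3k/2$ is a sum of two stable variables of different indices.

\begin{theorem}\label{te2}
Assume {\bf (L)}. Let $\alpha\in(0,\beta_0)$ be a point where $\varphi$ is
differentiable and $\gamma(\alpha)>0$, and let $L=L(t)$ be any function with
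$d\log L\sim\gamma(\alpha)J$. Then there is a $b=b(t)$, with
$\log b=c+\tau J(\varphi'(\alpha)+o(1))$, such that the following hold as
$t\to\infty$.
\begin{itemize}
\item[(i)] {\bf Stable limit}. If $\tau=1$ and $\alpha<2$, then
$$
\frac{S_L-A}{b}\Rightarrow\cS_\alpha .
$$
Here $A=0$ if $\alpha<1$, $A=\langle S_L\rangle$ if $\alpha>1$, and $A$ is a
suitable deterministic centering if $\alpha=1$.
\item[(ii)] {\bf Gumbel limit}. If $\tau\to\infty$, then for every $z\in\R$,
$$
\mu\big[\alpha\tau^{-1}\log(S_L/b)\le z\big]\to\exp\{-e^{-z}\}.
$$
\end{itemize}
The picture is completed by the following statement.
\begin{itemize}
\item[(iii)] {\bf Central limit theorem}. Suppose that $\tau=1$, $\beta_0>2$,
$\varphi$ is differentiable at $2$ and $\varphi(2)>2\varphi(1)$. If
$\liminf d\log L/J>\gamma(2)$, then
$(S_L-\langle S_L\rangle)/\sqrt{\Var S_L}\Rightarrow\cS_2$.
\end{itemize}
\end{theorem}

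\noindent Association is not assumed here. Part (iii) is the argument of
\cite{bmr07} in the present generality. If $\varphi$ is differentiable, then
$\gamma$ is continuous and non-decreasing, so part (i) covers every positive rate
strictly between $\gamma(0+)$ and $\gamma(2)$.

\subsection{The regularity of the tails}

\begin{theorem}\label{te3}
For every $K$ and $\eta\in(0,1)$ there is an $\epsilon_0>0$, and for every
$\epsilon\in(0,\epsilon_0]$ there is a $k_1$, with the following property. The
quantile function of any $K$-admissible function satisfies, for all $k\ge k_1$ and
$s\in[\eta,1]$,
\begin{align}
\frac{q(k+s)-q(k)}{s}&\ge(1-\eta)\frac{q(k)-q(k-\epsilon k)}{\epsilon k}-\eta,
\label{chord1}\\
\frac{q(k)-q(k-s)}{s}&\le(1+\eta)\frac{q(k+\epsilon k)-q(k)}{\epsilon k}+\eta.
\label{chord2}
\end{align}
\end{theorem}

\noindent This has a Tauberian consequence. Let $F_n$ be $K$-admissible with
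quantile functions $q_n$, and let $k_n\to\infty$. We say that $F_n$ {\it has slope}
$\sigma\in[0,\infty)$ {\it at} $k_n$ if
\begin{equation}\label{slope}
\lim_{\epsilon\to0}\limsup_{n\to\infty}
\left|\frac{q_n((1+\epsilon)k_n)-q_n(k_n)}{\epsilon k_n}-\sigma\right|=0,
\end{equation}
where $\epsilon$ takes both signs. This is a property of logarithmic asymptotics
only. By monotonicity it persists at any $k_n'\sim k_n$, and then
$q_n(k_n')=q_n(k_n)+o(k_n)$.

\begin{corollary}\label{cor1}
If $F_n$ has slope $\sigma$ at $k_n$, then for every $s\in(0,1]$,
$$
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|u-k_n|\le\delta k_n}
|q_n(u+s)-q_n(u)-\sigma s|=0 .
$$
If moreover $\sigma>0$, then $e^{k_n}\mu[F_n>q_n(k_n)+z]\to e^{-z/\sigma}$ for every
$z\in\R$.
\end{corollary}

\subsection{Applications}
The regularity we need of a potential is the following.

\medskip
\noindent{\bf Assumption (R)}. {\it The potential has the law of $\psi(y)$, where
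$y$ is standard exponential and $\psi(y)$ is a convex non-decreasing function of
$-y^{-K}$.}
\medskip

\noindent For smooth increasing $\psi$, this means $y\psi''/\psi'\ge-K-1$. It holds
for the four laws of table 2, one from each universality class of \cite{hkm}.

\subsubsection{Reaction-diffusion with arbitrary dynamics}
In (\ref{fk}), let the $\pi_x$ be the translates of a finite non-zero measure on
bounded non-negative occupation fields supported in a fixed cube. Let $v$ be i.i.d.\
and satisfy {\bf (R)}. More generally, $v$ may be a convex non-decreasing
finite-range factor of such a field, for instance a moving average with positive
weights. Then {\bf (A)} holds in case (I), so theorem \ref{te1} applies whenever
(\ref{nondeg}) does. Nothing is asked of the motion. It may be a walk with a drift,
a non-Markovian walk, or a finite system of interacting particles, killed on leaving
a cube of arbitrary size.

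\subsubsection{Time-dependent media}
For a directed polymer, $m(x,t)=E_x\exp\sum_{i\le t}v(i,X_i)$, where the walk has
bounded i.i.d.\ steps and the $v(i,z)$ are i.i.d.\ with finite exponential moments.
Assumption {\bf (A)} holds under {\bf (R)}. It also holds, in case (II), if
$v=\psi(y)$ with $y$ Gaussian and $\psi''\ge-K$, which includes uniform weights.

Next consider nearest-neighbor oriented percolation on $\Z^d\times{\mathbb N}$, in
which each edge is open with its own probability, these being i.i.d.\ uniform on
$(0,1)$. This is a system of branching, coalescing and dying particles. Write the
probabilities as $\Phi(y_e)$, where $\Phi$ is the normal distribution function. The
second derivatives of $\log\Phi$ and $\log(1-\Phi)$ are at least $-1$. Summing over
configurations, the logarithm of the quenched probability of any non-empty event
involving finitely many edges is $1$-admissible. So {\bf (A)} holds for the
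probability $m(x,t)$ that the progeny of $x$ survives until time $t$.

In both models, let $m_z(t)$ be the point-to-point version of $m(0,t)$, with
endpoint $z$. By independence, $\max_z\langle m_z(t)^\beta\rangle$ is
supermultiplicative in $t$. It differs from $\langle m(0,t)^\beta\rangle$ by at most
a polynomial factor. Hence {\bf (L)} holds with $J=t$, $c=0$ and $\tau=1$. In every
dimension and at every disorder strength, theorem \ref{te2} thus gives an
$\alpha$-stable limit for all but countably many $\alpha<2$ in the intermittent
range $\gamma(\alpha)>0$.

\subsubsection{Spin systems}
Let $m=\sum_\sigma\exp\{\sum_i\psi(y_i)\prod_{z\in B_i}\sigma_z\}$ be the partition
function of any finite system of Ising spins, with $y_i$ Gaussian and
$|\psi''|\le K$. Then $\log m$ is $K$-admissible. Theorem \ref{te1} therefore
describes the empirical average over independent samples of a spin glass or a random
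field model, at any positive temperature and uniformly in the graph.

\subsubsection{The parabolic Anderson model}
We finally return to the model of \cite{bmr07}. Let
$m(x,t)=E_x\exp\int_0^tv(X_s)ds$, where $X$ is the simple random walk of total jump
rate $2d\kappa>0$ and $v$ is i.i.d. Assume that
$H(t):=\log\langle e^{tv(0)}\rangle$ is finite for $t\ge0$, and put
$H_1(t):=\log\langle m(0,t)\rangle$.

\begin{corollary}\label{cor2}
Assume {\bf (R)}. Suppose that for some $J>0$, regularly varying of index
$\varrho>0$, and all $\beta>0$,
\begin{equation}\label{haan}
\frac{H_1(\beta t)-\beta H_1(t)}{J(t)}\to\frac{\beta^\varrho-\beta}{\varrho-1},
\end{equation}
the limit being read as $\beta\log\beta$ if $\varrho=1$. If $d\log L\sim J(\alpha t)$
with $0<\alpha<2$, then the conclusion of theorem \ref{te2}(i) holds. If
$d\log L\sim J(s)$ with $1\ll s\ll t$ and $\log L\gg\log t$, then
$(s/t)\log(S_L/b)$ converges to the Gumbel law for a suitable $b$.
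\end{corollary}

\noindent For the laws of table 2, condition (\ref{haan}) follows from the known
first moment asymptotics. These are \cite[Theorem 1.2]{gm} for the first two rows,
\cite[Theorem 1.4]{hkm} for the third and \cite[Theorem 1.2]{bk} for the fourth.

\begin{center}\medskip
\begin{tabular}{|l|c|c|c|}\hline
Potential & $\psi(y)$ & $\varrho$ & $J(t)$\\ \hline
Weibull, $\rho>1$ & $y^{1/\rho}$ & $\rho/(\rho-1)$ & $H(t)/(\rho-1)$\\
Double exponential & $\rho\log y$ & $1$ & $\rho t$\\
Almost bounded & $\sqrt{\log(1+y)}$ & $1$ & $t/(2\sqrt{\log t})$\\
Fr\'echet & $-y^{-1/\rho}$ & $(d+2\rho)/(d+2+2\rho)$ & $(1-\varrho)|H_1(t)|$\\ \hline
\end{tabular}

\smallskip{\small{\bf Table 2}: Growth exponents in the four universality classes}
\medskip
\end{center}

\begin{proof}
Let $m_R(x,t)$ be the same expectation, with the walk killed on leaving
$x+[-R,R]^d$. Let $\lambda_R$ be the top Dirichlet eigenvalue of $\kappa\Delta+v$ in
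$[-R,R]^d$. Take $R=\lceil t^a\rceil$ with $a$ large, and let $t'=O(t)$. Jensen's
inequality, the Poisson bound on the number of jumps and the bound
$H(t')\le H_1(t')+2d\kappa t'$ give
\begin{equation}\label{trunc}
\langle m(0,t')-m_R(0,t')\rangle\le e^{H(t')-R}\le e^{H_1(t')-R/2}.
\end{equation}
The eigenfunction expansion gives, for every radius $R$,
$$
m_R(0,t')\le(2R+1)^{d/2}e^{t'\lambda_R},\qquad
e^{t'\lambda_R}\le\sum_{|x|_\infty\le R}m_{2R}(x,t').
$$
Use these at the times $t$ and $\theta t$. Up to powers of $t$, they place
$\langle m_{2R}(0,t)^\theta\rangle$ between $\langle m_R(0,\theta t)\rangle$ and
$\langle m(0,\theta t)\rangle$. Hence, uniformly for bounded $\theta>0$,
$$
\log\langle m_{2R}(0,t)^\theta\rangle=H_1(\theta t)+O(\log t).
$$
So the field $m_{2R}$ satisfies {\bf (L)} with $\varphi$ the limit in (\ref{haan}),
and $\gamma(\alpha)=\alpha^\varrho$. For the first claim we take $\tau=1$ and
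$c=H_1(t)$. For the second we take $\tau=t/s$, $c=\tau H_1(s)$, the scale $J(s)$ and
$\alpha=1$. Theorem \ref{te2} now applies to $m_{2R}$. By (\ref{haan}), the
quantities $|H(t)|$, $\log L$ and $|\log b|$ are bounded by a power of $t$ which
does not depend on $a$. For large $a$, (\ref{trunc}) then shows that truncation
changes $S_L$ by at most $be^{-R/2}$ in mean, which is negligible in both claims.
\end{proof}

\section{Transport and tail estimates}

\subsection{Moving a rare event}
In this subsection $y=(y_1,\dots,y_n)$.

\begin{lemma}\label{move}
Let $\cA$ be a Borel set with $\mu[\cA]=e^{-k}$, $k>0$, which is increasing in case
(I). On a possibly larger probability space, there are a random vector $V$ and an
event $\cA'\subset\{y\in\cA\}$, with $\mu[\cA'\,|\,y\in\cA]\ge1-e^{-k}$, such that
for all $|\epsilon|\le1/2$ and all measurable $f\ge0$,
\begin{equation}\label{push}
\langle f(y)\rangle\ge e^{-\epsilon k-4\epsilon^2k}
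\langle f(y+\epsilon V)1_{\cA'}\rangle .
\end{equation}
Moreover $0\le V_i\le y_i$ in case (I), and $|V|^2\le4k$ in case (II).
\end{lemma}

\begin{proof}
{\it Case (I)}. Let $Y_j:=e^k\mu[\cA\,|\,y_1,\dots,y_j]$, defined by integrating out
the other variables. This is a martingale with $Y_0=1$ and $Y_n=e^k1_\cA$. Each
$Y_j$ is non-decreasing in $y$, and positive on $\cA$. Let $\cA'$ be the part of
$\cA$ on which $\min_jY_j\ge e^{-k}$. Stopping when $Y$ first drops below $e^{-k}$
gives
\begin{equation}\label{stop}
\mu[\cA\setminus\cA'\,|\,\cA]=\langle Y_n1_{\{\min Y<e^{-k}\}}\rangle\le e^{-k}.
\end{equation}

Fix $y_1,\dots,y_{i-1}$ with $Y_{i-1}>0$, and regard $Y_i$ as a function of $y_i$.
Put
$$
g(z):=\int_0^\infty Y_i(z+z')e^{-z'}dz',\qquad
w_i:=1-\frac{Y_i(y_i)}{g(y_i)},\qquad
\delta_i:=\log\frac{g(y_i)}{g(0)} .
$$
If $Y_{i-1}=0$, put $w_i=\delta_i=0$. We have $g(0)=Y_{i-1}$, $g\ge Y_i$, and
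$g'=g-Y_i$ almost everywhere. Hence
$$
0\le w_i\le1,\qquad\delta_i(y_i)=\int_0^{y_i}w_i,\qquad
Y_i=Y_{i-1}(1-w_i)e^{\delta_i}.
$$
Let $\Sigma_j:=\sum_{i\le j}(\delta_i-w_i)$. Since $-\log(1-w)\ge w+w^2/2$, we have
on $\cA$
\begin{equation}\label{sigma}
\Sigma_j\ge\log Y_j+\frac12\sum_{i\le j}w_i^2 .
\end{equation}
Define
$$
T:=\inf\{i:\Sigma_{i-1}+\delta_i\ge k\},\qquad
V_i:=\min\{\delta_i,\,k-\Sigma_{i-1}\}1_{\{i\le T\}} .
$$
For $i\le T$ we have $\Sigma_{i-1}<k$, so $0\le V_i\le\delta_i\le y_i$. On $\cA$ we
have $\Sigma_n\ge k$ by (\ref{sigma}), and therefore $T\le n$.

The event $\{i\le T\}$ and the variable $\Sigma_{i-1}$ depend only on
$y_1,\dots,y_{i-1}$. As a function of $y_i$, the variable $V_i$ is therefore
$1$-Lipschitz, vanishes at $0$, and has derivative $w_i1_{\{i<T\}}$ almost
everywhere. So $y_i\mapsto y_i+\epsilon V_i$ is a bi-Lipschitz bijection of
$(0,\infty)$. Changing variables one coordinate at a time gives
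$$
\langle f(y)\rangle=\Big\langle f(y+\epsilon V)\,e^{-\epsilon\sum_iV_i}
\prod_{i<T}(1+\epsilon w_i)\Big\rangle .
$$
On $\cA'$ we have $\sum_iV_i-\sum_{i<T}w_i=\Sigma_{T-1}+V_T=k$. By (\ref{sigma}) we
also have $\sum_{i<T}w_i^2\le2(\Sigma_{T-1}-\log Y_{T-1})\le4k$. Since
$\log(1+z)\ge z-z^2$ for $|z|\le1/2$, (\ref{push}) follows.

\smallskip\noindent
{\it Case (II)}. Realize $y=B_1$, where $B$ is a standard Brownian motion in
$\R^n$. The martingale $Y_s:=e^k\mu[B_1\in\cA\,|\,B_s]$ is continuous on $[0,1]$ and
positive for $s<1$. Define $\cA'$ as before. Then (\ref{stop}) still holds. By
It\^o's formula, $dY_s=Y_su_s\cdot dB_s$ for $s<1$, with $u$ continuous and adapted.
Put
$$
\Sigma_s:=\int_0^su\cdot dB,\qquad I_s:=\int_0^s|u|^2,\qquad\text{so that}\quad
\Sigma_s=\log Y_s+I_s/2 .
$$
Let $T:=\inf\{s:\Sigma_s=k\text{ or }I_s=4k\}\wedge1$ and $V:=\int_0^Tu_s\,ds$. Then
$|V|^2\le I_T\le4k$. As $I_T$ is bounded, Girsanov's theorem gives
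$$
\langle f(y)\rangle=\big\langle f(y+\epsilon V)\,
e^{-\epsilon\Sigma_T-\epsilon^2I_T/2}\big\rangle .
$$
It remains to see that $\Sigma_T=k$ on $\cA'$. We always have $\Sigma_T\le k$. If
$I_T=4k$, then $\Sigma_T\ge-k+2k$. If $T=1$, then $\Sigma_T\ge\log Y_1=k$.
\end{proof}

\subsection{The tangent inequality}

\begin{proposition}\label{tangent}
There is a $C=C(K)\ge4$ with the following property. For every $K$-admissible $F$
and every $k>0$ there is a real random variable $D$, defined under a probability
measure $Q$, such that
\begin{equation}\label{tan}
q\Big(k+s+\frac{Cs^2}k+\log\frac1p\Big)\ge q(k)+sa-\frac{Cs^2}{k}(|a|+1)
\end{equation}
whenever $|s|\le k/C$, $a\in\R$, $p>0$ and $Q[sD\ge sa]>p+e^{-k}$.
\end{proposition}

\begin{proof}
Choose $z_0\in[-\infty,\infty]$ so that
$\cA:=\{F>q(k)\}\cup\{F=q(k),\,y_1>z_0\}$ has probability exactly $e^{-k}$. In case
(I) this set is increasing. Take $V$ and $\cA'$ from lemma \ref{move}. The function
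$F$ is differentiable almost everywhere, and we put $Q:=\mu[\,\cdot\,|\,y\in\cA]$
and $D:=\nabla F(y)\cdot V/k$. We claim that for $|\epsilon|\le1/2$,
\begin{equation}\label{taylor}
F(y+\epsilon V)\ge F(y)+\epsilon kD-C\epsilon^2k(|D|+1).
\end{equation}
In case (II) this follows from semiconvexity and $|V|^2\le4k$. In case (I), let
$\zeta(z):=-z^{-K}$. Since $0\le V_i\le y_i$, Taylor's formula gives
$$
\zeta(y_i+\epsilon V_i)\ge\zeta(y_i)+(\epsilon-C\epsilon^2)\zeta'(y_i)V_i .
$$
As $\Psi$ lies above its tangent plane and $\partial_i\Psi\ge0$, (\ref{taylor})
follows.

Now take $\epsilon=s/k$, and call $z$ the right-hand side of (\ref{tan}). The map
$x\mapsto x-C|\epsilon||x|$ is non-decreasing. Applying it to $sD\ge sa$, we get
$F(y+\epsilon V)\ge z$ on $\cA'\cap\{sD\ge sa\}$. This event has $Q$-probability
greater than $p$. By (\ref{push}),
$$
\mu[F\ge z]>p\,e^{-k-s-Cs^2/k},
$$
which implies (\ref{tan}).
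\end{proof}

\subsection{Proof of theorem \ref{te3}}
Put $\theta=\eta/10$ and $\epsilon_0=\theta/(8C)$. Fix $p\in(0,1/4)$ with
$-\log(1-2p)\le\theta\eta/2$. Let $\epsilon\le\epsilon_0$, and let $k$ be large in
terms of $K$, $\eta$ and $\epsilon$.

To prove (\ref{chord1}), choose $a$ with $Q[D\le a]\ge p$ and $Q[D\ge a]\ge1-p$.
Apply proposition \ref{tangent} with the step $-(1+\theta)\epsilon k$ and the
parameter $p/2$. The argument of $q$ in (\ref{tan}) is then at most $k-\epsilon k$,
so
$$
\frac{q(k)-q(k-\epsilon k)}{\epsilon k}\le(1+\theta)(a+\theta|a|+\theta).
$$
Apply it again with the step $(1-\theta)s$ and the parameter $1-2p$. The argument is
now at most $k+s$, so
$$
\frac{q(k+s)-q(k)}s\ge(1-\theta)(a-\theta|a|-\theta).
$$
If $a<0$, the first quotient is at most $\eta$ and (\ref{chord1}) is trivial. If
$a\ge0$, eliminating $a$ gives (\ref{chord1}).

To prove (\ref{chord2}), choose $a$ with $Q[D\ge a]\ge p$ and $Q[D\le a]\ge1-p$. The
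steps $(1-\theta)\epsilon k$ and $-(1+\theta)s$ give in the same way
\begin{align*}
\frac{q(k+\epsilon k)-q(k)}{\epsilon k}&\ge(1-\theta)(a-\theta|a|-\theta),\\
\frac{q(k)-q(k-s)}s&\le(1+\theta)(a+\theta|a|+\theta).
\end{align*}
If $a<0$, the second quotient is at most $\eta$. Otherwise we eliminate $a$.\qed

\subsection{Proof of corollary \ref{cor1}}
Fix $\eta\le s$ with $\eta<1$, and take $\epsilon$ small. Let $n$ be large and
$|u-k_n|\le2\epsilon^2k_n$. By (\ref{slope}) and monotonicity, both quotients
$|q_n(u\pm\epsilon u)-q_n(u)|/(\epsilon u)$ are within $\eta$ of $\sigma$. Applying
(\ref{chord1}) at $u$ and (\ref{chord2}) at $u+s$ gives the first claim. It follows
that $q_n(k_n+s)-q_n(k_n)\to\sigma s$ for every real $s$. Inverting this relation
gives the second claim.\qed

\medskip
A moment bound controls $q_n$ from one side only. The next lemma shows that this is
enough.

\begin{lemma}\label{support}
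Let $F_n$ be $K$-admissible, $k_n\to\infty$ and $\sigma\ge0$. Suppose that
$q_n(u)\le q_n(k_n)+\sigma(u-k_n)+o(k_n)$ uniformly for $u\in[k_n/2,2k_n]$. Then
$F_n$ has slope $\sigma$ at $k_n$.
\end{lemma}

\begin{proof}
Let $a_n$ be a median of the variable $D$ attached to $F_n$ and $k_n$. For small
$\epsilon$ of either sign, (\ref{tan}) with $p=1/4$ and the hypothesis give
$$
\epsilon a_n-C\epsilon^2(|a_n|+1)\le
\frac{q_n((1+\epsilon+C\epsilon^2)k_n+\log4)-q_n(k_n)}{k_n}
\le\sigma(\epsilon+C\epsilon^2)+o(1).
$$
Comparing the outer terms for both signs, and letting $\epsilon\to0$, we get
$a_n\to\sigma$. The middle term is therefore $\sigma\epsilon+O(\epsilon^2)+o(1)$. By
monotonicity of $q_n$, this gives (\ref{slope}).
\end{proof}

\section{The stable, quenched and Gaussian regimes}

Throughout this section we consider a sequence of fields satisfying {\bf (A)} with
the same $K$, and a sequence of boxes with $L/r\to\infty$. The index is suppressed.

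\subsection{Partition analysis}
We separate large blocks by thin strips, as in \cite{bmr05,bmr07}. Let $M\to\infty$
be integers with $\log M=o(\log(L/r))$. The {\it cells} are the cubes
$rj+\Lambda_r$, $j\in\Z^d$. The {\it blocks} are those cubes $(M+1)rj+\Lambda_{Mr}$
which are contained in $\Lambda_L$. Let $N$ be their number, and put
$$
h:=\log N\sim d\log(L/r).
$$
The rest of $\Lambda_L$ is a disjoint union of at most $CNM^{d-1}$ sets, each the
intersection of a cell with $\Lambda_L$. We call them {\it strip cells}. Here and
below $C$ may change from line to line. Let $\cP$ be the partition of $\Lambda_L$
into blocks and strip cells, so that $|\cP|=Ne^{o(h)}$.

The block sums $Z_1,\dots,Z_N$ are independent copies of $Z:=S_{Mr}$. We write $q$
for the quantile function of $\log Z$, and $q_X$ for that of $\log X$, where
$X=S_r$. Sorting the strip cells by the parities of the coordinates of $j$ splits
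them into $2^d$ independent families. Hence the variance of a sum of functions of
single strip cells is at most $2^d$ times the sum of the variances.

A block contains at least $(M/2)^d$ independent cells. So
$\mu[Z\le z]\le\mu[X\le z]^{(M/2)^d}$, and it follows that
\begin{equation}\label{strip}
\sum_{U\text{ strip cell}}\mu[m(U)>z]\le\frac CM\,N\mu[Z>z]
\qquad\text{whenever }\mu[Z>z]\le\frac12 .
\end{equation}

For $\delta\in(0,1)$, put $b':=e^{q((1-\delta)h)}$. Suppose that
$q(u+1)-q(u)\ge1/\theta$ for all $u\in[(1-\delta)h,h]$. Then for every $h_1$ in this
interval, with $b_1:=e^{q(h_1)}$,
\begin{equation}\label{potter}
\mu[Z>z]\le e^{1-h_1}(b_1/z)^\theta,\qquad b'\le z\le b_1 .
\end{equation}
Indeed, let $u=h_1-1-\theta\log(b_1/z)$. If $u\ge(1-\delta)h$, summing increments
gives $q(u)\le\log z$. Otherwise $q(\max\{u,(1-\delta)h\})=\log b'\le\log z$. In both
cases $\mu[Z>z]\le e^{-u}$.

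\subsection{The stable asymptotics}

\begin{proposition}\label{stable}
Suppose that $\log Z$ has slope $1/\alpha$ at $h$, with $0<\alpha<2$. Put
$b:=e^{q(h)}$, and suppose that for every small $\delta>0$,
\begin{equation}\label{var}
\sum_{U\in\cP}\Var(m(U)\wedge b')=o(b^2).
\end{equation}
Let $A_0:=\sum_{U\in\cP}\langle m(U)\wedge b\rangle$. Then $(S_L-A_0)/b$ converges in
law to a translate of $\cS_\alpha$. For $\alpha\ne1$ the limit is
$\cS_\alpha+1/(\alpha-1)$.
\end{proposition}

\begin{proof}
By corollary \ref{cor1}, $N\mu[Z>bz]\to z^{-\alpha}$ for every $z>0$. Moreover,
given $\theta\in(\alpha,2)$, (\ref{potter}) holds with $h_1=h$ for small $\delta$,
and $b'/b\to0$. For $\epsilon\in(0,1]$ write
$$
m(U)\wedge\epsilon b=m(U)\wedge b'+(m(U)\wedge\epsilon b-b')_+ .
$$
The second moment of the last term is at most
$\int_{b'}^{\epsilon b}2z\mu[m(U)>z]\,dz$. By (\ref{strip}), (\ref{potter}) and
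(\ref{var}), we obtain
$$
N\Var(Z\wedge\epsilon b)\le(C\epsilon^{2-\theta}+o(1))b^2,\qquad
\sum_{U\text{ strip cell}}\Var(m(U)\wedge b)=o(b^2).
$$
By (\ref{strip}), with probability $1-O(1/M)$ no strip cell has $m(U)>b$. So the
strip cells contribute $o(b)$ to $S_L-A_0$, in probability. Up to this, and up to a
centered error of variance at most $C\epsilon^{2-\theta}+o(1)$, the variable
$(S_L-A_0)/b$ equals
$$
\sum_{i\le N}(Z_i/b-\epsilon)_+-\int_\epsilon^1N\mu[Z>bz]\,dz .
$$
This converges in law to
$\sum_j(\Pi_j-\epsilon)_+-\int_\epsilon^1z^{-\alpha}dz$, where $(\Pi_j)$ is a Poisson
process of intensity $\alpha z^{-\alpha-1}dz$. As $\epsilon\to0$, the latter
converges to a translate of $\cS_\alpha$. For $\alpha<1$ the limit is
$\sum_j\Pi_j-1/(1-\alpha)$, and for $\alpha>1$ it has mean $1/(\alpha-1)$.
\end{proof}

\subsection{The quenched asymptotics}

\begin{proposition}\label{single}
Suppose that for every $s\in(0,1]$ there is a $\delta>0$ such that
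$q(u+s)-q(u)\to\infty$ uniformly for $|u-h|\le\delta h$. Then
$S_L/\max_iZ_i\to1$ in probability.
\end{proposition}

\begin{proof}
Fix $w>1$, put $b_1:=e^{q(h-w)}$, and take the $\delta$ which corresponds to $s=1$.
Eventually $b'\le e^{-3h}b_1$, and (\ref{potter}) holds with $h_1=h-w$ and
$\theta=1/2$. Together with (\ref{strip}), this gives
$$
\sum_{U\in\cP}\langle m(U)\wedge b_1\rangle\le|\cP|b'+CN\int_{b'}^{b_1}\mu[Z>z]\,dz
\le Ce^wb_1 .
$$
With probability tending to one, no strip cell has $m(U)>b_1$. Hence
$S_L=\sum_i(Z_i-b_1)_++O(b_1)$ in probability.

The vector $(Z_i)$ has the law of $(e^{q(\xi_i)})$, where the $\xi_i$ are independent
standard exponential variables. Outside an event whose limiting probability tends to
$0$ as $w\to\infty$, three things happen. At most $e^{2w}$ of the $\xi_i$ exceed
$h-w$. The largest one lies in $[h-w+1,h+w]$. It exceeds all the others by at least
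$1/w$. The hypothesis then shows that $b_1$ and the second largest $Z_i$ are both
$o(\max_iZ_i)$. Letting $w\to\infty$ completes the proof.
\end{proof}

\subsection{The Gaussian asymptotics}
We use the following bound of Chen and Shao \cite[Theorem 2.6]{cs}. Let $(W_j)$ be a
finite centered $r$-dependent field indexed by a subset of $\Z^d$, whose sum has
variance $1$, and let $2<p\le3$. Then
\begin{equation}\label{chenshao}
\sup_z\Big|P\Big[\sum_jW_j\le z\Big]-P[\cS_2\le z]\Big|
\le75(10r+1)^{(p-1)d}\sum_jE|W_j|^p .
\end{equation}

\begin{proposition}\label{gauss}
Suppose that the fields are associated and that $r$ divides $L$. Put $N':=(L/r)^d$
and $b:=e^{q_X(\log N')}$. Suppose that $\log X$ has slope $\sigma$ at $\log N'$, and
that either $\sigma=1/2$ or $N'\Var(X\wedge b)/b^2\to\infty$. Then $S_L$, suitably
centered and scaled, converges in law to $\cS_2$.
\end{proposition}

\begin{proof}
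If $\sigma=1/2$, then $N'\mu[X>bz]\to z^{-2}$ by corollary \ref{cor1}. We have
$\Var(X\wedge b)\ge\mu[X\le\epsilon b]\langle(X\wedge b-\epsilon b)_+^2\rangle$, so
by Fatou's lemma
$$
\liminf N'\Var(X\wedge b)/b^2\ge\int_\epsilon^12(z-\epsilon)z^{-2}dz .
$$
The right-hand side diverges as $\epsilon\to0$. So $N'\Var(X\wedge b)/b^2\to\infty$
in both cases.

Let $X_j$ be the $N'$ cell sums, which form a $1$-dependent field. Let $B^2$ be the
variance of $\sum_jX_j\wedge b$. By association $B^2\ge N'\Var(X\wedge b)$, so
$B\gg b$. By (\ref{chenshao}) with $p=3$, the standardized truncated sum is within
$Cb/B$ of the normal law. Finally, the number of $j$ with $X_j>b$ has mean at most
$1$, and $\max_jX_j/b$ is tight by corollary \ref{cor1}. Hence
$\sum_j(X_j-b)_+=o(B)$ in probability.
\end{proof}

\subsection{Proof of theorem \ref{te1}}
Suppose that the theorem fails. Then there is a sequence of fields, with
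$k\to\infty$, for which the set of bad values of $\lambda=u/k\in[1,2]$ has measure
greater than $\eta$. We will find a subsequence along which almost every fixed
$\lambda$ is eventually good. By dominated convergence, this is a contradiction.

Take $M=\lceil k\rceil$. For $L=r\lfloor e^{\lambda k/d}\rfloor$, both $h$ and
$\log N'$ are $\lambda k+o(k)$. Since $Z$ is a sum of $M^d$ copies of $X$,
\begin{equation}\label{sandwich}
q_X(u)\le q(u)\le q_X(u+d\log M)+d\log M .
\end{equation}
Multiply each field by a constant so that $q_X(k)=0$. By Helly's theorem we may
assume that $q_X(\lambda k)/k\to G(\lambda)$ for all $\lambda\in[1,3]$, where $G$ is
non-decreasing with values in $[0,\infty]$. Let
$\lambda^*:=\sup\{\lambda\in[1,3]:G(\lambda)<\infty\}$.

\smallskip\noindent
{\it The case $\lambda<\lambda^*$}. Let $z=e^{q_X(\lambda k)}$. By (\ref{nondeg}) we
have $z\ge2\operatorname{med}X$. Since $\mu[X\ge z]\ge e^{-\lambda k}$, it follows
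that
$$
e^{-\lambda k}z^2/8\le\Var(X\wedge z)\le z^2 .
$$
Also $\Var(X\wedge z)$ is non-decreasing in $z$. Passing to a further subsequence, we
may assume that
$$
\frac1k\log\Var\big(X\wedge e^{q_X(\lambda k)}\big)\to W(\lambda)
\ge2G(\lambda)-\lambda,\qquad1\le\lambda<\lambda^*,
$$
with $W$ finite and non-decreasing. At almost every $\lambda$, both $G$ and $W$ are
differentiable. Fix such a point, and let $\sigma=G'(\lambda)$. By (\ref{sandwich}),
both $\log X$ and $\log Z$ have slope $\sigma$ at $\lambda k$.

If $W(\lambda)>2G(\lambda)-\lambda$, or if $\sigma=1/2$, then proposition
\ref{gauss} applies. Otherwise $\lambda$ is an interior minimum of
$\lambda\mapsto W(\lambda)-2G(\lambda)+\lambda$. So $2\sigma-1=W'(\lambda)\ge0$, and
since $\sigma\neq1/2$ we get $\sigma>1/2$ and $W'(\lambda)>0$. Therefore
$W(\lambda')<2G(\lambda)-\lambda$ for every $\lambda'<\lambda$.

Let us check (\ref{var}) in this case. As $\sigma>0$, for each small $\delta$ there
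is a $\lambda'<\lambda$ such that eventually $b'\le e^{q_X(\lambda'k)}$. Every
$U\in\cP$ is a union of at most $M^d$ cells, and $m(U)\wedge b'$ is a $1$-Lipschitz
function of the sum of the corresponding $X_j\wedge b'$. Hence
$$
\sum_{U\in\cP}\Var(m(U)\wedge b')\le|\cP|M^{2d}\Var(X\wedge b')
\le e^{(\lambda+W(\lambda')+o(1))k}.
$$
This is $o(b^2)$, because $b=e^{(G(\lambda)+o(1))k}$. So proposition \ref{stable}
applies with $\alpha=1/\sigma$. All the limit laws are continuous, so alternative (i)
eventually holds.

\smallskip\noindent
{\it The case $\lambda>\lambda^*$}. We claim that
\begin{equation}\label{steep}
\frac{q_X(\lambda_2k)-q_X(\lambda_1k)}k\to\infty\qquad\text{for all }
\lambda^*<\lambda_1<\lambda_2\le3 .
\end{equation}
Let $\epsilon$ be the $\epsilon_0$ of theorem \ref{te3} for $\eta=1/2$. Suppose first
that $\lambda_2<\lambda^*/(1-\epsilon)$. For $u\in[\lambda_1k,\lambda_2k]$, we have
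$q_X(u)/k\to\infty$ uniformly, while $q_X(u-\epsilon u)\le Ck$. By (\ref{chord1}),
the unit increments of $q_X$ diverge uniformly on this interval, and summing them
gives (\ref{steep}). Suppose now that (\ref{steep}) is known for
$\lambda_2<\bar\lambda$. The chord in (\ref{chord1}) then diverges locally uniformly
for $\lambda^*<u/k<\bar\lambda/(1-\epsilon)$, so the same argument extends
(\ref{steep}) to $\lambda_2<\bar\lambda/(1-\epsilon)$. After finitely many steps the
claim is proved.

By (\ref{sandwich}), the claim also holds for $q$. Applying (\ref{chord1}) to
$\log Z$, with $\eta$ and $\epsilon$ small, gives the hypothesis of proposition
\ref{single}. So alternative (ii) eventually holds.\qed

\subsection{Proof of theorem \ref{te2}}
Take $M=\lceil\log L\rceil$, and write $\gamma=\gamma(\alpha)$ and
$a=\varphi'(\alpha)$. Then $h\sim\gamma J$, and a block has $e^{o(J)}$ sites. The
function $F:=(\log Z-c)/\tau$ is $K$-admissible, and
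$$
\log\langle e^{\beta F}\rangle=(\varphi(\beta)+o(1))J,\qquad0<\beta<\beta_0 .
$$
Let $q_F=(q-c)/\tau$ be its quantile function. Markov's inequality gives, uniformly
in $u$,
\begin{equation}\label{markov}
q_F(u)\le aJ+(u-\gamma J)/\alpha+o(J).
\end{equation}
Since $\varphi$ is differentiable at $\alpha$, Chernoff's bound shows that $F/J\to a$
in probability under the tilted law $e^{\alpha F}d\mu/\langle e^{\alpha F}\rangle$.
Undoing the tilt, we get $\mu[F\ge aJ-o(J)]\ge e^{-\gamma J-o(J)}$. So there is a
$k\sim\gamma J$ with $q_F(k)\ge aJ-o(J)$. By (\ref{markov}) and lemma \ref{support},
$F$ has slope $1/\alpha$ at $k$, and hence at $h$. Moreover $q_F(h)=aJ+o(J)$. We put
$b:=e^{q(h)}$, which has the stated asymptotics.

\smallskip\noindent
{\it Part (i)}. Here $N\langle Z^\alpha\rangle=b^\alpha e^{o(h)}$. For each small
$\delta$, the ratio $b'/b$ is exponentially small in $h$. Each $m(U)$, $U\in\cP$, is
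stochastically dominated by $Z$. So for every $p>\alpha$,
\begin{equation}\label{low}
\sum_{U\in\cP}\langle(m(U)\wedge b')^p\rangle
\le|\cP|(b')^{p-\alpha}\langle Z^\alpha\rangle=o(b^p).
\end{equation}
With $p=2$ this gives (\ref{var}), so proposition \ref{stable} applies. It remains to
identify the centering for $\alpha\ne1$.

If $\alpha<1$, we use (\ref{low}) with $p=1$, (\ref{strip}), and (\ref{potter}) with
$\theta\in(\alpha,1)$. By dominated convergence,
$A_0/b\to\int_0^1z^{-\alpha}dz=1/(1-\alpha)$.

If $\alpha>1$, fix $\theta\in(1,\alpha)$. We claim that eventually
$N\mu[Z>z]\le e(b/z)^\theta$ for all $z\ge b$. For $\theta\log(z/b)\le\delta h$, with
$\delta$ small, this follows by summing the unit increments of $q$, which are at most
$1/\theta$ by corollary \ref{cor1}. For larger $z$ it follows from Markov's bound
$N\mu[Z>z]\le e^{o(h)}(b/z)^\alpha$. By (\ref{strip}) and dominated convergence,
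$$
\frac{\langle S_L\rangle-A_0}b=\sum_{U\in\cP}\int_1^\infty\mu[m(U)>bz]\,dz
\to\frac1{\alpha-1}.
$$
In both cases $(S_L-A)/b\Rightarrow\cS_\alpha$.

\smallskip\noindent
{\it Part (ii)}. By corollary \ref{cor1} applied to $F$, we have
$N\mu[\log(Z/b)>\tau z]\to e^{-\alpha z}$. So
$\alpha\tau^{-1}\log(\max_iZ_i/b)$ converges to the Gumbel law. Since
$\tau\to\infty$, the same corollary gives the hypothesis of proposition
\ref{single}, which allows us to replace the maximum by $S_L$.

\smallskip\noindent
{\it Part (iii)}. By positivity, $r$-dependence and $\varphi(2)>2\varphi(1)$,
$$
\Var S_L\ge L^d\big(\langle m(0)^2\rangle-(2r+1)^d\langle m(0)\rangle^2\big)
=L^de^{2c+(\varphi(2)+o(1))J}.
$$
For $p>2$ close to $2$, the bound (\ref{chenshao}) for the standardized sum is
therefore at most
$$
\exp\Big\{-\Big(\frac p2-1\Big)d\log L
+\Big(\varphi(p)-\frac p2\varphi(2)+o(1)\Big)J\Big\}.
$$
As $p\downarrow2$, we have
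$\varphi(p)-\frac p2\varphi(2)=(\frac p2-1)(\gamma(2)+o(1))$. So the bound tends to
$0$ when $p$ is close enough to $2$.\qed

\end{document}
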